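\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\title{Confined two-dimensional quarks at high density:\\ masses and gauge interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the Gibbs free energy of massive two-dimensional quarks, enclosed in a segment and coupled to a non-Abelian gauge field, up to an error $O(\mu^{-2})$ at large chemical potential. The expansion is proved in the continuum, for every value of the coupling, and uniformly down to zero temperature.
\end{abstract}

\section{Introduction}

Little is known exactly about dense quark matter in a finite volume. Bag models \cite{mit} give access to its finite size effects, usually at the price of neglecting the interaction inside the bag.

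For a free massless fermion on a segment, De Francia, Falomir, Loewe and Santangelo \cite{source} found that the $\mu$-dependent part of the Gibbs free energy is a quadratic term plus the logarithm of a Jacobi theta function. Later work on free fields covered the four-dimensional bag \cite{bag}, other local boundary conditions \cite{bs}, and the Casimir effect of massive fields at finite density \cite{fns}. In massless interacting models the chemical potential can still be handled exactly \cite{cs,ag}.

When masses and a gauge interaction are both present, no exact solution is known. Dense two-dimensional QCD has been studied by resummed perturbation theory in a finite volume \cite{eng}, for infinitely many colours \cite{bri}, and through an effective sine-Gordon model \cite{lkpt}. For $SU(N)$ with one flavour, the last approach predicts a Luttinger liquid whose parameter tends to $1/N$ at high density. There are also numerical lattice studies on a segment \cite{hhn} and on the line \cite{fh}. The mathematical works \cite{kk,ls} concern the construction of the theory. We know of no earlier formula for the free energy of the massive theory at finite $N$ with a proved error bound.

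Our purpose is to obtain such a formula. We allow any compact connected semisimple gauge group, any finite number of flavours, any coupling $g$ and any smooth mass profiles $m(x)$. We will prove that, up to $O(\mu^{-2})$, the masses have exactly three effects, all with explicit coefficients. They add a term of the form $a\ln\mu+b$, they shift the argument of the theta function by a multiple of $1/\mu$, and they produce a wall energy proportional to $g^2m\,\mu^{-2}\ln\mu$. The same expansion holds for each energy level.

Section 2 defines the model and Section 3 treats the massless case. In Sections 4 and 5 the massive Hamiltonian is compared with the massless one. The results are Eqs.~(\ref{main}), (\ref{levels}) and (\ref{sun}) of Section 6.

\section{Two-dimensional quarks in a bag}

We choose units in which the length of the segment is $L=\pi$, and restore $L$ in the final formulas. The flavour $f$ carries a representation of dimension $d_f$ of the gauge group, with traceless Hermitian generators $t_f^a$. The trivial group is allowed. We put
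\[
\kappa_a=\sum_f\tr(t_f^a)^2,\qquad \tau_f=\sum_a\tr(t_f^a)^2 .
\]
Colour and flavour indices will often be omitted. The notation $X\lesssim Y$ means $X\le CY$. Such constants, and those in $O(\cdot)$, may depend on $g$, $L$, the representations and the masses, but not on chemical potentials, mode numbers or states. The Hilbert--Schmidt norm is $\|\cdot\|_2$.

For a real smooth mass $m(x)$, the one-particle Hamiltonian with bag boundary conditions is
\begin{equation}
h=-I\partial_x+m\sigma_1,\qquad I=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \psi_2(0)=\psi_1(\pi)=0 .
\end{equation}
For constant $m$ this gives the usual condition $\tan pL=-p/m$ on the momenta. The massless operator $h_0$ has the eigenfunctions
\begin{equation}
e_n=\pi^{-1/2}(\cos nx,\ \sin nx)^T,\qquad h_0e_n=ne_n,\qquad n\in\mathbb Z+\tfrac12 .
\end{equation}
In general, the polar angle of a real solution of $h\psi=\varepsilon\psi$ with $\psi_2(0)=0$ obeys $\varphi'=\varepsilon-m\sin2\varphi$, $\varphi(0)=0$. So $\varphi(\pi)$ is odd and strictly increasing in $\varepsilon$, and an integration by parts gives $\varphi(\pi)=\pi\varepsilon+O(1/\varepsilon)$. The eigenvalues are determined by $\varphi(\pi)=n\pi$. They are simple, have the sign of $n$, and satisfy
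\begin{equation}\label{gap}
\varepsilon_n=n+O(1/n).
\end{equation}
We call $u_n$ the real normalized eigenfunctions.

The Fock space is built on the Dirac sea of $h$. Let $\cD$ be the span of its occupation number states, $H_F$ the normal ordered free Hamiltonian, and $Q_f$ the quark numbers. The colour electric field vanishes at both walls, so physical states are colour singlets. In the axial gauge, Gauss' law gives $E^a(x)=\int_0^x\rho^a$, with $\rho^a$ the colour density. Expanding $E^a$ in a sine series, we obtain from $H_F+\frac{g^2}2\int E^aE^a$ the Hamiltonian
\begin{equation}\label{H}
H=H_F+V,\qquad V=\frac{g^2}{\pi}\sum_{j=1}^\infty\frac1{j^2}\sum_a\Big[(\rho_j^a)^2-\frac{\kappa_aj}4\Big].
\end{equation}
Here $\rho^a_j$ is the second quantization of $C_jt^a$, and $C_j$ is multiplication by $\cos jx$. The subtraction is the expectation value in the free massless vacuum. It does not depend on masses, temperature or density.

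We will see that (\ref{H}) converges as a quadratic form on $\cD$, and that this form is closable and bounded below. Its closure defines $H$. The Gibbs free energy at temperature $T=1/\beta$ is
\begin{equation}
G(\beta,\mu)=-T\ln\operatorname{Tr}_{\rm singlets}e^{-\beta(H-\sum_f\mu_fQ_f)} .
\end{equation}

We need some facts on fermion bilinears. Let $b_n$ be canonical fermion modes, $k$ an integer (one for each flavour), and $\Omega$ the state in which exactly the modes $n<k$ are filled. Put $\tilde b_n=b_n$ for $n>k$, $\tilde b_n=b_n^\dagger$ for $n<k$, and
\begin{equation}
\cN=\sum\tilde b_n^\dagger\tilde b_n,\qquad K=\sum|n-k|\,\tilde b_n^\dagger\tilde b_n,\qquad
\widehat X=\sum\langle e_p,Xe_n\rangle:\!b_p^\dagger b_n\!:\,,
\end{equation}
with normal ordering relative to $\Omega$. The exclusion principle gives $\cN^2\lesssim K$.

Suppose that $X$ is bounded and that its part $X_{\rm o}$ connecting $n>k$ with $n<k$ is Hilbert--Schmidt. Then $\widehat X$ is defined on states with finitely many particles and holes, and $[\widehat X,\widehat Y]$ differs from $\widehat{[X,Y]}$ by a constant. Moreover, $\widehat X$ is bounded relative to $\cN+1$ by a multiple of $\|X\|+\|X_{\rm o}\|_2$ \cite{cr}. Hence
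\begin{equation}\label{Fa}
\|\widehat X\psi\|\lesssim(\|X\|+\|X_{\rm o}\|_2)\,\|(K+1)^{1/2}\psi\| .
\end{equation}
The $n$-th column of $X$ contributes $b^\dagger(Xe_n)b_n$ to $\widehat X$ if $n>k$, and $-b_nb^\dagger(Xe_n)$ if $n<k$. Since $\|b^\dagger(u)\|=\|u\|$, we also have, on $\cD$,
\begin{equation}\label{Fb}
|\langle\phi,\widehat X\psi\rangle|\le\sum_n\|Xe_n\|\big(\|\phi\|\,\|\tilde b_n\psi\|+\|\tilde b_n\phi\|\,\|\psi\|\big).
\end{equation}
Using the Schwarz inequality and $\sum|n-k|^2\tilde b_n^\dagger\tilde b_n\le K^2$, we get in particular
\begin{equation}\label{Fc}
|\langle\psi,\widehat X\psi\rangle|\lesssim\sup_n\|Xe_n\|\ \|\psi\|\,\|K\psi\| .
\end{equation}

\section{The free energy for $m=0$}

Massless quantities will carry the label $0$. Let $b_n$ be the mode of $e_n$, and let $Se_n=e_{n-1}$. Thus $S^j$ is multiplication by $e^{-Ijx}$, and $C_j=\frac12(S^j+S^{-j})$. Then $\rho_j^a=\frac12(J_j^a+J_j^{a\dagger})$, where the currents $J_j^a=\widehat{S^jt^a}$ satisfy, for fixed $a$,
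\begin{equation}\label{cur}
J_j\Omega=0,\quad [K,J_j]=-jJ_j,\quad [J_j,J_j^\dagger]=\kappa_aj,\quad \sum_{j\ge1}J_j^\dagger J_j\le\kappa_aK .
\end{equation}
The inequality follows by diagonalizing $t^a$ and applying to each component Kronig's identity, $K=\frac12Q^2+\sum_jJ_j^\dagger J_j$, with the charge counted from $\Omega$ \cite{kronig,cr}. Applied to $K^{1/2}\psi$, the inequality gives
\begin{equation}\label{xi}
\sum_j\xi_j^2\lesssim\|K\psi\|^2,\qquad \xi_j=\|(K+j)^{1/2}J_j\psi\| .
\end{equation}

Because the generators are traceless, $\Omega$ is a singlet for every $k$. With $\tilde Q_f=Q_f-d_fk_f$ we have
\begin{equation}\label{flow}
H_0=K+V_0+\sum_f\big(k_f\tilde Q_f+\tfrac12d_fk_f^2\big),\qquad
V_0=\frac{g^2}{4\pi}\sum_{j,a}\frac{D_j^a}{j^2},
\end{equation}
where $D_j=(J_j+J_j^\dagger)^2-\kappa_aj=J_j^2+J_j^{\dagger2}+2J_j^\dagger J_j$. The relabelling $n\to n-k$ is a unitary map which preserves singlets and takes $K$, $\tilde Q_f$ and $J_j^a$ to their versions with $k=0$.

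We will need two estimates on
\begin{equation}\label{A}
A=K+V_0-\sum_f\nu_f\tilde Q_f+c,\qquad|\nu_f|\le2,
\end{equation}
where $c$ is a large constant. By (\ref{cur}), $D_j\ge-\kappa_aj$ and $\pm D_j\lesssim j^{1/2}(K+1)$. We use the first bound for $j\le j_0$ and the second for $j>j_0$, with $j_0$ large. Since $|\tilde Q_f|\le\cN\lesssim K^{1/2}$, we can fix $c$ so that
\begin{equation}\label{A1}
\tfrac12K+1\le A\lesssim K+1 .
\end{equation}

The second estimate uses a double commutator, as in \cite{gj}. For $\psi\in\cD$, the identity $[J_j+J_j^\dagger,[J_j+J_j^\dagger,K]]=-2\kappa_aj^2$ gives
\[
\Rea\langle K\psi,D_j\psi\rangle\ge-\kappa_aj^2\|\psi\|^2-\kappa_aj\langle\psi,K\psi\rangle ,
\]
which we use for $j\le j_0$. For $j>j_0$, note that $J_j^\dagger J_j$ commutes with $K$, that $KJ_j^2+J_j^2K=2J_jKJ_j$, and that $J_jKJ_j^\dagger\lesssim(K+j)^2$. So
\[
\Rea\langle K\psi,D_j\psi\rangle\ge2\Rea\langle J_j^\dagger\psi,KJ_j\psi\rangle\ge-Cj\,\xi_j\,\|(K+1)\psi\| .
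\]
By (\ref{xi}), the sum of these terms with weight $j^{-2}$ is at least $-Cj_0^{-1/2}\|(K+1)\psi\|^2$. Taking $j_0$ large, we obtain
\begin{equation}\label{A2}
\Rea\langle K\psi,A\psi\rangle\ge\tfrac12\|K\psi\|^2-C\|\psi\|^2 .
\end{equation}

The dependence of $G_0$ on $\mu$ now follows from (\ref{flow}). That equation shows that the spectrum of $H_0-\sum_fQ_f^2/2d_f$ on singlets of given charges depends only on the residues $r_f=Q_f\bmod d_f$. Let $z_r(\beta)$ be the corresponding partition function, which is finite by (\ref{A1}). Then
\begin{equation}\label{G0}
e^{-\beta G_0(\beta,\mu)}=\sum_rz_r(\beta)\prod_f\ \sum_{Q_f\equiv r_f}\exp\beta\Big(\mu_fQ_f-\frac{\pi Q_f^2}{2d_fL}\Big),
\end{equation}
a finite combination of products of theta functions. For $SU(N)$ with one fundamental flavour, singlets have $Q=NB$, with $B$ the integer baryon number. Only $r=0$ occurs, and Poisson summation gives
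\begin{equation}\label{G0N}
G_0(\beta,\mu)=F(\beta)-\frac{NL\mu^2}{2\pi}-T\ln\theta_3\big(\mu L,e^{-2\pi L/N\beta}\big),
\end{equation}
where $\theta_3(u,q)=\sum_lq^{l^2}e^{2ilu}$ and $F(\beta)=-T\ln[z_0(2L/N\beta)^{1/2}]$. The coupling enters only through $F$. This is the form taken in a bag by the known decoupling of the chemical potential in the massless theory \cite{cs}. For $N=1$ it gives the $\mu$-dependence found in \cite{source}.

\section{The masses through a change of basis}

Near a high Fermi level, the modes of the density behave almost like the currents (\ref{cur}). This idea goes back to Tomonaga \cite{tom}. To make it quantitative in the presence of a Dirac sea, we construct a basis which diagonalizes $h$ near the Fermi level and is close to the massless basis everywhere. In this section we consider a single flavour.

We represent a real spinor by $z=\psi_1+i\psi_2$, so that $hz=-iz'+im\bar z$. Take
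\[
\sqrt\pi\,z=\Big(1+\frac{i\chi}n+\frac{p_2}{n^2}+\frac{ip_3}{n^3}\Big)e^{inx}
+\Big(\frac{im}{2n}+\frac{q_2}{n^2}+\frac{iq_3}{n^3}\Big)e^{-inx},
\]
with real functions $\chi,p_2,p_3,q_2,q_3$. Substitution gives $(h-n-\alpha/n)z=O(n^{-3})$ provided that
\[
\chi'=\alpha-\frac{m^2}2,\quad q_2=\frac{m'}4+\frac{m\chi}2,\quad p_2'=mq_2-\alpha\chi,\quad
q_3=\frac{mp_2-q_2'}2-\frac{\alpha m}4 .
\]
The boundary conditions hold exactly if $\chi(0)=-m(0)/2$, $\chi(\pi)=m(\pi)/2$, and $p_3$ is the linear function with $p_3(0)=-q_3(0)$, $p_3(\pi)=q_3(\pi)$. The conditions on $\chi$ fix
\begin{equation}\label{alpha}
\alpha=\frac1{2\pi}\Big(m(0)+m(L)+\int_0^Lm^2\,dx\Big).
\end{equation}
Integrating the oscillating terms by parts and using $e^{2in\pi}=-1$, we find $\|z\|^2=1+{\rm const}/n^2+O(n^{-3})$. We choose the integration constant of $p_2$ to cancel the second term. By (\ref{gap}), for large $|n|$ all eigenvalues except $\varepsilon_n$ lie at a distance at least $\frac12$ from $n+\alpha/n$. The spectral theorem then gives, for a suitable sign of $u_n$,
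\begin{equation}\label{wkb}
\varepsilon_n=n+\frac\alpha n+O(n^{-3}),\qquad u_n=\Big(1+\frac Yn+\frac{Y_2}{n^2}\Big)e_n+O(n^{-3}),
\end{equation}
the second error being measured in $L^2$. The operators $Y=\chi I+\frac m2\sigma_1$ and $Y_2=p_2+q_2\sigma_3$ are multiplications, so they commute with $C_j$. We note that
\begin{equation}\label{Y}
\langle e_p,Ye_n\rangle=\frac1\pi\int_0^\pi\Big[\chi\sin(p-n)x+\frac m2\sin(p+n)x\Big]dx ,
\end{equation}
and that
\begin{equation}\label{y}
y_j\equiv-\frac1\pi\int_0^\pi\chi\sin2jx\,dx=\frac{m(0)+m(\pi)}{4\pi j}+O(j^{-2}).
\end{equation}

Now let $k$ be a large integer. Let $P$ and $P'$ project onto the $e_n$ and the $u_n$ with $|n|>k/2$, and put $Z=\sum_{|n|>k/2}|u_n-e_n\rangle\langle e_n|$. By (\ref{wkb}), $\|Z-Yh_0^{-1}P\|_2\lesssim k^{-3/2}$. Hence $\|Z\|\lesssim k^{-1}$ and $\|Z\|_2\lesssim k^{-1/2}$. Since $P'=(P+Z)(P+Z)^*$, the same bounds hold for $P'-P$. The operator
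\[
M=P+Z+(1-P')(1-P)=1+Z-(P'-P)(1-P)
\]
is therefore invertible. It maps $e_n$ to $u_n$ for $|n|>k/2$, and the range of $1-P$ to that of $1-P'$. So does the real unitary operator $U=M(M^*M)^{-1/2}$, a variant of the usual rotation between nearby projections \cite{kato}, and
\begin{equation}\label{U}
\|U-1\|\lesssim k^{-1},\qquad\|U-1\|_2\lesssim k^{-1/2}.
\end{equation}
Our basis is $v_n=Ue_n=e_n+w_n$.

The operator $U^*hU$ commutes with $P$, and on the range of $P$ it is diagonal with entries $\varepsilon_n$. For a unit vector $u$ in the range of $1-P$, both $hu$ and $hUu$ have norm $O(k)$. Thus
\[
\langle Uu,hUu\rangle-\langle u,hu\rangle=\langle(U-1)u,hUu\rangle+\langle hu,(U-1)u\rangle=O(1),
\]
and, as $h-h_0$ is bounded,
\begin{equation}\label{mid}
\|(U^*hU-h_0)(1-P)\|\lesssim1 .
\end{equation}

The change in the density modes is described by
\[
R_j=U^*C_jU-C_j,\qquad X_j=[S^j,R_j].
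\]
Both obey the bounds (\ref{U}), uniformly in $j$. From $R_j=U^*[C_j,U]$ we have
\begin{equation}\label{Rcol}
R_je_n=U^*\big(C_jw_n-\tfrac12w_{n+j}-\tfrac12w_{n-j}\big).
\end{equation}
For $j\le k/8$ and $n>5k/8$ we can insert (\ref{wkb}). Since $C_j$ commutes with $Y$ and $Y_2$, the leading terms cancel, leaving
\begin{equation}\label{R}
R_je_n=\frac{j\,Ye_{n+j}}{2n(n+j)}-\frac{j\,Ye_{n-j}}{2n(n-j)}+O\Big(\frac j{kn^2}\Big).
\end{equation}
Consequently,
\begin{equation}\label{col}
\|R_je_n\|+\|X_je_n\|+\|X_j^*e_n\|\lesssim j/n^2\qquad(j\le k/8,\ n>3k/4).
\end{equation}
Combining this with (\ref{U}), we find for all $j$, and for $X=R_j$ or $X_j$,
\begin{equation}\label{eta}
\|X\|+\|X_{\rm o}\|_2\lesssim\eta_j\equiv k^{-1}+\min(j,k)\,k^{-3/2}.
\end{equation}

We need a finer form of (\ref{R}). By (\ref{Y}), the projection of $m\sigma_1e_{n\pm j}$ onto the modes $p>0$ has norm $O(k^{-1/2})$. Also, $\chi I(e_{n+j}-e_{n-j})=2f_je_n$, with $f_j=-\chi\sin jx$. So, after projection onto $p>0$, (\ref{R}) becomes
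\begin{equation}\label{Rnear}
R_je_n=\frac j{n^2}\Big[f_je_n+O\big(k^{-1/2}+j/k\big)\Big].
\end{equation}
Let $\Pi$ project onto the $e_n$ with $n>3k/4$. The cosine coefficients of $f_j$ satisfy $\sum_ll|\hat f_j(l)|^2\lesssim\|f_j\|\,\|f_j'\|\lesssim j$, so that $\|(f_j)_{\rm o}\|_2\lesssim j^{1/2}$. The error in (\ref{Rnear}) has Hilbert--Schmidt norm $O(jk^{-2}+j^2k^{-5/2})$. Therefore
\begin{equation}\label{nearR}
\|\Pi R_j\Pi\|+\|(\Pi R_j\Pi)_{\rm o}\|_2\lesssim j^{3/2}k^{-2}\qquad(j\le k/8).
\end{equation}
In $X_je_n=S^jR_je_n-R_je_{n-j}$ the terms containing $f_j$ cancel up to $O(j^2/k^3)$, because $f_j$ commutes with $S^j$. This gives
\begin{equation}\label{nearX}
\sup_n\|\Pi X_j\Pi e_n\|\lesssim jk^{-5/2}+j^2k^{-3}\qquad(j\le k/8).
\end{equation}

It remains to evaluate the numbers
\[
s_j=\sum_{k<n<k+j}\langle e_{n-j},R_je_n\rangle ,
\]
which will appear as Schwinger terms. For $j\le k/8$, Eqs.~(\ref{Y}), (\ref{y}) and (\ref{R}) show that each of the $j$ summands is $jy_j/2k^2+O(j/k^3)$. Hence
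\begin{equation}\label{slow}
\sum_{j\le k/8}\frac{s_j}{j^2}=\frac1{2k^2}\sum_{j\le k/8}y_j+O(k^{-2}).
\end{equation}

For $j>k/8$ we return to (\ref{Rcol}). Since $v_n$ is a real unit vector, $\langle e_n,w_n\rangle=-\frac12\|w_n\|^2$. By (\ref{U}), the terms quadratic in the $w_n$ add up to $O(1/k)$. Thus
\[
s_j=\tfrac12\sum_{k<n<k+j}(\zeta_n-\zeta_{n+j})+O(1/k),\qquad \zeta_n=\langle e_{n-2j},w_n\rangle .
\]
Equations (\ref{wkb})--(\ref{y}) give
\[
\zeta_n-\zeta_{n+j}=\frac1{2\pi n}\int_0^\pi m\sin2(n-j)x\,dx+O(n^{-2}).
\]
Extending the sum of the right hand side to all $n>k$ costs $O(1/k)$. So, up to $O(1/k)$, $s_j$ is a fixed multiple of the imaginary part of the $j$-th Fourier coefficient of $m(x)\sum_{n>k}e^{2inx}/n$. This function has $L^2$ norm $O(k^{-1/2})$. The inequalities of Bessel and Schwarz then give $\sum_{j>k/8}j^{-2}|s_j|\lesssim k^{-2}$. Together with (\ref{y}) and (\ref{slow}), this yields
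\begin{equation}\label{s}
\sum_{j\ge1}\frac{s_j}{j^2}=\frac{m(0)+m(\pi)}{8\pi}\,\frac{\ln k}{k^2}+O(k^{-2}).
\end{equation}

\section{The Hamiltonian at large $\mu$}

For each flavour we take $k$ to be the integer part of $\mu$, and we put $\tilde\mu=\mu-\alpha/\mu$. We estimate the flavours separately. In bounds involving all of them, $k$ stands for the smallest $k_f$.

Let $b_n$ now be the mode of $v_n$. The state $\Omega$ is the one in which the levels $u_n$ with $n<k$ are filled. The bases $v_n$ and $u_n$ differ by a finite-dimensional rotation, so they define the same space $\cD$. Through the $b_n$ we identify the massive Fock space with the massless one. Then
\[
\rho_j^a=\tfrac12(J_j^a+J_j^{a\dagger})+r_j^a,\qquad r_j^a=\widehat{R_jt^a}.
\]
No constant arises from the change of normal ordering, because $\tr t^a=0$.

The free Hamiltonian becomes
\begin{equation}\label{HF}
H_F=K+\sum_f\Big[d_f\sum_{0<n<k_f}\varepsilon_{f,n}+\Big(k_f+\frac{\alpha_f}{\mu_f}\Big)\tilde Q_f\Big]+\widehat\Gamma,
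\qquad \Gamma=U^*hU-h_0-\frac\alpha\mu .
\end{equation}
In the interaction, commuting $J_j$ through $r_j$ gives
\begin{equation}\label{split}
\begin{split}
\|\rho_j\psi\|^2-\tfrac14\|(J_j+J_j^\dagger)\psi\|^2={}&\|r_j\psi\|^2+2\Rea\langle J_j\psi,r_j\psi\rangle+\Rea\langle\psi,x_j\psi\rangle\\
&+\sum_f\tr(t_f^a)^2\,s_{f,j}\,\|\psi\|^2 .
\end{split}
\end{equation}
Here $x_j$ is the bilinear associated with $X_j(t^a)^2$, and the last term comes from the constant $\langle\Omega,J_jr_j\Omega\rangle$ in $[J_j,r_j]$.

We first collect the constants. Define
\begin{equation}\label{cf}
c_f=\sum_{n>0}\Big(\varepsilon_{f,n}-\frac{\pi n}L-\frac{\alpha_f}n\Big),
\end{equation}
a convergent sum which involves only the free one-particle spectrum. With $\gamma_E$ Euler's constant, we have $\sum_{0<n<k}1/n=\ln4k+\gamma_E+O(k^{-2})$. Also, $\ln k-k/\mu=\ln\mu-1+O(k^{-2})$. So (\ref{flow}), (\ref{wkb}), (\ref{s}), (\ref{HF}) and (\ref{split}) give
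\begin{equation}\label{comp}
H-\sum_f\mu_fQ_f=H_0-\sum_f\tilde\mu_fQ_f+\Delta(\mu)+W,
\end{equation}
where, with $L$ restored, $\tilde\mu_f=\mu_f-\pi\alpha_f/(L\mu_f)$ and
\begin{equation}\label{Delta}
\begin{split}
\Delta(\mu)=\sum_f\Big\{&d_f\Big[\alpha_f\Big(\ln\frac{4\mu_fL}\pi+\gamma_E-1\Big)+c_f\Big]\\
&+\frac{g^2\tau_f\,[m_f(0)+m_f(L)]}{8\pi^2}\,\frac{\ln\mu_fL}{\mu_f^2}\Big\}.
\end{split}
\end{equation}
The form $W$ consists of a constant $O(k^{-2})$, of $\widehat\Gamma$, and of the first three terms on the right of (\ref{split}), summed with the weights $g^2/\pi j^2$. We will show that, on $\cD$,
\begin{align}
|\langle\psi,W\psi\rangle|&\lesssim k^{-1}\langle\psi,(K+1)\psi\rangle,\label{W1}\\
|\langle\psi,W\psi\rangle|&\lesssim k^{-2}\|(K+1)\psi\|^2.\label{W2}
\end{align}

Let $\cN_d$ count the deep holes, those with $n<3k/4$. Then
\begin{equation}\label{deep}
\cN_d\le4K/k,\qquad\cN_d\le16K^2/k^2 .
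\end{equation}
For $|n|>k/2$ the entries of $\Gamma$ are $O(|n-k|/k^2)$, by (\ref{wkb}). With (\ref{mid}), this gives $\pm\widehat\Gamma\lesssim k^{-2}K+\cN_d$. So $\widehat\Gamma$ obeys both bounds.

By (\ref{Fa}), (\ref{cur}) and (\ref{eta}), the three terms from (\ref{split}) are bounded by multiples of $\eta_j^2$, $\eta_j$ and $\eta_j$ times $\langle\psi,(K+1)\psi\rangle$. Now $\sum j^{-2}\eta_j^2\lesssim k^{-2}$ and $\sum j^{-2}\eta_j\lesssim k^{-1}$. This proves (\ref{W1}), and also (\ref{W2}) for the terms $\|r_j\psi\|^2$.

For the other two terms we normalize $\|(K+1)\psi\|=1$, so that $\sum\xi_j^2\lesssim1$. If $j>k/8$, Eqs.~(\ref{Fa}) and (\ref{eta}) give $|\langle J_j\psi,r_j\psi\rangle|\lesssim k^{-1/2}\xi_j$, while (\ref{Fc}) and $\|X_j\|\lesssim k^{-1}$ give $|\langle\psi,x_j\psi\rangle|\lesssim k^{-1}$. With the weight $j^{-2}$, both sums over $j>k/8$ are $O(k^{-2})$.

If $j\le k/8$, we split $X=R_j$ or $X_j$ into blocks with respect to $\Pi$. The block $(1-\Pi)X(1-\Pi)$ has norm $O(1/k)$ and only moves deep holes. Its contribution to $\langle\phi,\widehat X\psi\rangle$ is at most
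\[
Ck^{-1}\|\cN_d^{1/2}\phi\|\,\|\cN_d^{1/2}\psi\| .
\]
The two mixed blocks have Hilbert--Schmidt norm $O(jk^{-3/2})$, by (\ref{col}). We apply (\ref{Fb}) to $\Pi X(1-\Pi)$ and to the adjoint of $(1-\Pi)X\Pi$. Only deep columns occur, so these blocks contribute at most
\[
Cjk^{-3/2}\big(\|\phi\|\,\|\cN_d^{1/2}\psi\|+\|\cN_d^{1/2}\phi\|\,\|\psi\|\big).
\]
By (\ref{deep}), $\|\cN_d^{1/2}\psi\|\lesssim k^{-1}$ and $\|\cN_d^{1/2}J_j\psi\|\lesssim k^{-1/2}\xi_j$.

For the block $\Pi R_j\Pi$ we use (\ref{Fa}), (\ref{nearR}) and $\|J_j\psi\|\le j^{-1/2}\xi_j$. For $\Pi X_j\Pi$ we use (\ref{Fc}) and (\ref{nearX}). Adding the blocks, we get
\[
|\langle J_j\psi,r_j\psi\rangle|\lesssim jk^{-2}\xi_j,\qquad
|\langle\psi,x_j\psi\rangle|\lesssim jk^{-5/2}+j^2k^{-3}.
\]
With the weight $j^{-2}$, both sums over $j\le k/8$ are $O(k^{-2})$. This completes the proof of (\ref{W2}).

These estimates also justify the definition of $H$. Up to a constant, the right hand side of (\ref{comp}) is $A+W$, with $\nu_f=\tilde\mu_f-k_f$. For one sufficiently large $k$, (\ref{A1}) and (\ref{W1}) show that the convergent form (\ref{H}), plus a constant, lies between two positive multiples of $K+1$. It is therefore closable, and its closure defines a self-adjoint operator with discrete spectrum and finite $G$ for all $\beta$ and $\mu$.

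\section{The free energy for $m\neq0$}

We restrict $A$ and $W$ either to all singlets or to the singlets of given charges. Let $\lambda_i$ and $\lambda_i'$ be the eigenvalues of $A$ and $A+W$ in increasing order, counted with multiplicity.

We first compress both forms to the finite-dimensional subspace $K\le\Lambda$, keeping the same notation. There, (\ref{A2}) and $A\ge1$ imply $\|(K+1)\psi\|\lesssim\|A\psi\|$, uniformly in $\Lambda$. So (\ref{W1}) and (\ref{W2}) become
\begin{equation}\label{WA}
\pm W\le\delta A,\qquad\pm W\le\delta'A^2,\qquad\delta\lesssim k^{-1},\quad\delta'\lesssim k^{-2}.
\end{equation}
We take $k$ so large that $\delta\le\frac14$. The min-max principle gives $\lambda_i'\le\lambda_i+\delta'\lambda_i^2$.

For the opposite bound, write $\psi=\psi_1+\psi_2$, with $\psi_1$ in the spectral subspace $A\le4\lambda_i$ and $\psi_2$ orthogonal to it. From (\ref{WA}),
\begin{gather*}
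|\langle\psi_1,W\psi_1\rangle|\le16\delta'\lambda_i^2\|\psi_1\|^2,\qquad
|\langle\psi_2,W\psi_2\rangle|\le\tfrac14\langle\psi_2,A\psi_2\rangle,\\
2|\langle\psi_1,W\psi_2\rangle|\le16\delta^2\lambda_i\|\psi_1\|^2+\tfrac14\langle\psi_2,A\psi_2\rangle .
\end{gather*}
Hence $A+W$ is bounded below by the operator equal to $A-16(\delta'+\delta^2)\lambda_i^2$ on the first subspace and to $A/2\ge2\lambda_i$ on the second. It follows that
\begin{equation}\label{eig}
|\lambda_i'-\lambda_i|\lesssim k^{-2}\lambda_i^2,\qquad\tfrac34\lambda_i\le\lambda_i'\le\tfrac54\lambda_i .
\end{equation}
Since $\cD$ is a core for both forms, the compressed eigenvalues converge to the true ones as $\Lambda\to\infty$. So (\ref{eig}) holds without the cutoff, uniformly in $i$.

Now take the space of all singlets. By Jensen's inequality, the difference of the free energies of the sequences $\lambda_i'$ and $\lambda_i$ lies between the averages of $\lambda_i'-\lambda_i$ in their two Gibbs distributions. By (\ref{eig}), it is enough to bound the thermal averages of $\lambda_i^2$ and $\lambda_i'^2$. For $\beta\ge\beta_0$, the first is at most $\sum_i\lambda_i^2e^{-\beta_0(\lambda_i-\lambda_1)}$. This is bounded independently of $\mu$, because of (\ref{A1}) and because $\lambda_1\le\langle\Omega,A\Omega\rangle=c$. The second is bounded in the same way.

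We arrive at our main result. \emph{For every coupling $g$, all real smooth masses $m_f(x)$, every $L$ and every $T_0>0$,}
\begin{equation}\label{main}
\boxed{\;G\big(\beta,\{\mu_f\}\big)=G_0\Big(\beta,\Big\{\mu_f-\frac{\pi\alpha_f}{L\mu_f}\Big\}\Big)+\Delta(\mu)+O(\mu_*^{-2})\;}
\end{equation}
\emph{as $\mu_*=\min_f\mu_f\to\infty$, uniformly for $0\le T\le T_0$.} Here $G_0$, $\alpha_f$ and $\Delta$ are given by (\ref{G0}), (\ref{alpha}) and (\ref{Delta}).

We can instead apply (\ref{eig}) to the singlets of charges $Q_f$, choosing $\mu_f=\pi Q_f/d_fL$. Then $0\le\tilde Q_f<d_f$, so only finitely many sectors of $A$ occur, and their lowest eigenvalues are bounded. The levels $E_i(Q)$ of $H$ and $E_i^0(Q)$ of $H_0$ therefore satisfy, uniformly in $i$,
\begin{equation}\label{levels}
E_i(Q)=E_i^0(Q)+\Delta(\mu)+\sum_fd_f\alpha_f+O\Big(\frac{[1+E_i^0(Q)-E_1^0(Q)]^2}{\mu_*^2}\Big).
\end{equation}
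In particular, each excitation energy at fixed charges differs from its massless value by $O(\mu_*^{-2})$.

Finally, consider $SU(N)$ with one fundamental flavour and $\tr t^at^b=\frac12\delta^{ab}$, so that $\tau=(N^2-1)/2$. Writing $c_1$ for the constant (\ref{cf}) and inserting (\ref{G0N}) in (\ref{main}), we get
\begin{equation}\label{sun}
\boxed{\begin{aligned}
G(\beta,\mu)={}&F(\beta)-\frac{NL\mu^2}{2\pi}+N\alpha\Big(\ln\frac{4\mu L}\pi+\gamma_E\Big)+Nc_1\\
&-T\ln\theta_3\Big(\mu L-\frac{\pi\alpha}\mu,\ e^{-2\pi L/N\beta}\Big)\\
&+\frac{g^2(N^2-1)\,[m(0)+m(L)]}{16\pi^2}\,\frac{\ln\mu L}{\mu^2}+O(\mu^{-2}).
\end{aligned}}
\end{equation}
The function $F(\beta)$ depends neither on $\mu$ nor on the mass. For a constant mass, $\alpha=(m^2L+2m)/2\pi$.

In this case $E_1^0(NB)=E_1^0(0)+\pi NB^2/2L$. So (\ref{levels}) shows that, at $T=0$ and for large $B$, the baryon number jumps from $B$ to $B+1$ at
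\begin{equation}
\mu=\frac\pi L\Big(B+\frac12\Big)+\frac\alpha B+O(B^{-2}),
\end{equation}
whatever the coupling. (The steps lie near half-integer values of $\mu L/\pi$. The integer part appearing in \cite{source} should accordingly be read as the nearest integer.)

\section{Conclusions}

We have shown that the theta function found in \cite{source} for a free massless fermion governs the finite size effects of massive two-dimensional gauge theories at high density. No expansion in $g$, in the masses or in $1/N$ was made.

In Section 3, a shift of the Fermi level gave the exact $\mu$-dependence of the massless theory. In Sections 4 and 5, an adapted basis reduced the effect of the masses to explicit constants, a shift of $\mu$ and a small quadratic form. Section 6 turned this into expansions of the levels and of the free energy.

For $SU(N)$ with one flavour, the modulus of the theta function in (\ref{sun}) is that of a Luttinger liquid with unit velocity and parameter $1/N$. This establishes, at the level of the free energy in a finite segment, the high density behaviour predicted in \cite{lkpt}. The first term which involves both the mass and the coupling is of order $\mu^{-2}\ln\mu$. Its coefficient depends only on the mass at the walls, and it receives no corrections of higher order in $g$ or $m$.

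Our estimates hold at fixed $L$, $g$ and masses, and we claim no uniformity as $L\to\infty$. We have also not evaluated the $\mu$-independent coefficients $z_r(\beta)$, which contain the colour dynamics of the massless theory. For one fundamental flavour of $SU(N)$ there is only one of them, and it cancels in all differences $G(\beta,\mu)-G(\beta,\mu')$.

\end{document}
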